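\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\Omin}{\mathcal O_{\min}}
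\newcommand{\hv}{h^{\vee}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}

\begin{document}

\title{Minimal bosonic realizations of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every complex simple Lie algebra $\fg$, the least number of
$\beta\gamma$-systems needed to write the currents of the affine Lie algebra
$\widehat{\fg}$ as normally ordered polynomials in $\beta\gamma$-systems and
free bosons. For $\fg\neq\fsl_3$ we also determine this number when free bosons
are not allowed.

For the exceptional algebras and for $\fso_8$ both numbers equal $\hv-1$. For
example, the simple affine vertex algebra $L_{-6}(E_8)$ embeds in $29$
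$\beta\gamma$-systems, with no lattice and no inverted field, while the Wakimoto
construction needs $57$. The embeddings come from a polynomial form of inverse
Hamiltonian reduction, which we construct using the recent counterexample to the
Jacobian conjecture.

For $\fso_m$ with $m\geq 9$ the bound $\hv-1$ is not attained. We prove that two
anomalies obstruct all realizations, and raise the two numbers to $\hv$ and
$\hv+1$.
\end{abstract}

\maketitle

\section{Introduction}

Realizations by free fields have been a basic tool in the representation theory
of affine Lie algebras since the 1980s. Feingold and Frenkel \cite{FeFr} wrote
the currents of the classical algebras as quadratic expressions in
$\beta\gamma$-systems. Wakimoto \cite{Wak} and Feigin and Frenkel \cite{FF}
attached to each flag variety $G/P$ a polynomial realization with $\dim G/P$
such systems.

Much more economical realizations were found by Beem, Meneghelli and Rastelli
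\cite{BMR} for the Deligne exceptional series. They use $\hv-1$ pairs of fields,
where $\hv$ is the dual Coxeter number, but one field has to be inverted, so that
one $\beta\gamma$-system becomes a half-lattice vertex algebra. The same
denominator occurs in Joseph's solution \cite{Jo1} of the minimal realization
problem for finite-dimensional simple Lie algebras.

In this paper we solve the minimal realization problem for affine Lie algebras,
with no denominators allowed. To our knowledge the minimum was not known for any
exceptional algebra, nor for $\fso_m$ with $m\geq7$.

Let us fix some notation. Let $\fg$ be a complex simple Lie algebra and $G$ a
connected algebraic group with Lie algebra $\fg$. Let $V^k(\fg)$ be the universal
affine vertex algebra of level $k\in\C$, and $L_k(\fg)$ its simple graded
quotient. Let $\cB_N$ be the vertex algebra freely generated by
$\beta_i,\gamma_i$, $1\leq i\leq N$, and $\cH_r$ the one freely generated by the
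free bosons $h_1,\dots,h_r$, with
$$\lb{\beta_i}{\gamma_j}=\delta_{ij},\qquad
\lb{\beta_i}{\beta_j}=\lb{\gamma_i}{\gamma_j}=0,\qquad
\lb{h_i}{h_j}=\lambda\delta_{ij}.$$
A \emph{realization} of $\fg$ in $\cF_{N,r}:=\cB_N\otimes\cH_r$ is a homomorphism
of vertex algebras $\phi:V^k(\fg)\to\cF_{N,r}$, for some $k$, that is non-zero on
$\fg$. We do not require $\phi$ to respect any grading or conformal vector. Denote
by $N_r(\fg)$ the least $N$ for which a realization exists.

The following theorem gives the easy bound $N_r(\fg)\geq\hv-1$, see Lemma
\ref{lem:moment}.

\begin{thm}[\cite{Jo2,Wang}]\label{thm:orb}
The minimal nilpotent orbit $\Omin\subset\fg^*$ has dimension $2\hv-2$. Every
other non-zero coadjoint orbit has dimension at least $2\hv-2$, and at least
$2\hv$ if $\fg$ is not of type $A$.
\end{thm}

\begin{introthm}[\S\ref{sec:PfMain}]\label{thm:main}
The numbers $N_r(\fg)$ are as follows.
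$$
\begin{array}{c|ccccccccccc}
\fg&\fsp_{2m}&\fsl_3&\fsl_m&\fso_7&\fso_8&\fso_m&G_2&F_4&E_6&E_7&E_8\\
&\scriptstyle m\geq1&&\scriptstyle m\geq4&&&\scriptstyle m\geq9\\ \hline
\hv-1&m&2&m-1&4&5&m-3&3&8&11&17&29\\
N_r,\ r\geq1&m&2&m-1&5&5&m-2&3&8&11&17&29\\
N_0&m&2\text{ or }3&m&5&5&m-1&3&8&11&17&29
\end{array}
$$
\end{introthm}

For comparison, the least dimensions of flag varieties of
$\fso_8,G_2,F_4,E_6,E_7,E_8$ are $6,5,15,16,27,57$. These are the best earlier
upper bounds that we know of. The new ones come from the next theorem.

\begin{introthm}[\S\ref{sec:PfEmb}]\label{thm:Deligne}
Let $\fg$ be $\fso_8$ or an exceptional Lie algebra, and let $k=-\hv/6-1$. Then
$L_k(\fg)$ embeds in $\cB_{\hv-1}$.
\end{introthm}

This is a special case of a statement for all levels. Let $\cW^k(\fg)$ denote the
$W$-algebra attached to $\Omin$, and for $k\neq-\hv$ let $\cW_k(\fg)$ denote its
unique simple quotient.

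\begin{introthm}[\S\ref{sec:PfEmb}]\label{thm:inverse}
Suppose that $\fg$ is neither $\fsl_3$ nor $\fsp_{2m}$, $m\geq1$. Then for every
$k$ there is an embedding
$$V^k(\fg)\hookrightarrow\cB_{\hv-1}\otimes\cW^k(\fg).$$
For $k\notin\Z_{\geq0}\cup\{-\hv\}$ it induces an embedding
$L_k(\fg)\hookrightarrow\cB_{\hv-1}\otimes\cW_k(\fg)$.
\end{introthm}

Embeddings of this shape are called inverse Hamiltonian reductions. They go back
to \cite{Se,Ad}, and were constructed for the minimal orbit in type $A$ in
\cite{Fe} and in many further cases in \cite{BN,FN}. In all these works the free
fields include a half-lattice algebra. For finite $W$-algebras there is an
analogous decomposition after completion, due to Losev \cite{Lo}. We avoid both
localization and completion by pulling back along a non-surjective \'etale
endomorphism of $\C^{\hv-1}$. It is built from Alp\"oge's counterexample to the
Jacobian conjecture \cite{Al,Gao}.

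Let us now describe the obstructions. Dropping all terms with derivatives from a
realization $\phi$ gives a polynomial map $\mu:\C^{2N+r}\to\fg^*$. Denote by
$Z(\phi)$ the closure of its image.

\begin{introthm}[\S\ref{sec:anom}]\label{thm:anomaly}
Suppose that $\fg$ is not of type $A$ or $C$. A realization $\phi$ of level $k$
with $Z(\phi)=\overline{\Omin}$ exists, for some $N$ and $r$, if and only if $\fg$
and $k$ are as in Theorem \ref{thm:Deligne}.
\end{introthm}

The same pairs $(\fg,k)$ are singled out in \cite{AM} by the condition
$\cW_k(\fg)=\C$, in \cite{BMR} by the solvability of a particular ansatz, and in
\cite{STZ} by a physical anomaly matching argument. Theorem \ref{thm:anomaly}
assumes nothing about the form of the realization. In the absence of free bosons
there is a second obstruction, Proposition \ref{prop:comm}, which also involves
the central charge of a $W$-algebra. It accounts for the difference between the
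last two rows of the table.

\begin{introcor}[\S\ref{sec:PfMain}]\label{cor:ss}
Simple Lie algebras $\fg_1,\dots,\fg_s$ have mutually commuting realizations in
$\cF_{N,r}$ for some $r$ if and only if $N\geq\sum_iN_1(\fg_i)$.
\end{introcor}

\subsection{The remaining case}

We do not determine $N_0(\fsl_3)$. By Proposition \ref{prop:comm} and
\eqref{=levels}, a realization of $\fsl_3$ in $\cB_2$ must have level $-3/2$. The
argument of \S\ref{sec:PfEmb} would produce one from a non-surjective \'etale
endomorphism of $\C^2$, and the Jacobian conjecture in dimension two is open.

\subsection{Structure of the paper}

In \S\ref{sec:prel} we collect the known results that we use.

In \S\ref{sec:etale} we consider an abelian subalgebra $\fa\subset\fg$ and an
\'etale map $Y\to\fa^*$. We adjoin the functions on $Y$ to $V^k(\fg)$. Under
suitable conditions, the result is the tensor product of a $W$-algebra and the
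$\beta\gamma$-system on $Y$.

In \S\ref{sec:PfEmb} we choose $\fa$ of dimension $n=\hv-1$, such that these
conditions hold for every \'etale map $\C^n\to\fa^*$ that avoids a certain
subspace of codimension two. This proves Theorems \ref{thm:inverse} and
\ref{thm:Deligne}. The construction of such a map is deferred to Appendix
\ref{app:Keller}.

In \S\ref{sec:anom} we study an arbitrary realization through the Li filtration.
If the fibres of $Z(\phi)\to\fa^*$ are Lagrangian, then the symbols of the fields
that commute with $\fa$ Poisson commute. Comparing this with the decomposition of
\S\ref{sec:etale} gives the two obstructions.

In \S\ref{sec:PfMain} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:ss}.

\section{Preliminaries on vertex algebras and $W$-algebras}\label{sec:prel}

We refer to \cite{Kac1} for the Borcherds identity, skew-symmetry and the Wick
formula. We write $T$ for the translation operator and $uv$ for $u_{(-1)}v$.
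Elements $u,v$ \emph{commute} if $\lb uv=0$. The invariant form on $\fg$ is
normalized by $(\theta|\theta)=2$, where $\theta$ is the highest root.

\begin{lem}[{cf. \cite[Lemma 9.13]{Kac2}}]\label{lem:SvN}
Let $u_j,v_j$ be operators on a vector space $M$ with $[u_i,v_j]=\delta_{ij}$ and
$[u_i,u_j]=[v_i,v_j]=0$. Suppose that each $u_j$ is locally nilpotent, and each
vector is killed by almost all $u_j$. Then
$M=\C[v_1,v_2,\dots]\otimes\bigcap_j\ker u_j$.
\end{lem}

Let $A$ be a vertex algebra, $\fa\subset A$ a space of mutually commuting elements
with basis $a_1,\dots,a_n$, and $\chi\in\fa^*$. Let $\Lambda$ be the free fermion
system with generators $b_i,c_i$, $1\leq i\leq n$, and
$\lb{b_i}{c_j}=\delta_{ij}$. Denote by $H_\chi(A)$ the cohomology of
$A\otimes\Lambda$ with respect to $Q_{(0)}$, where
$Q=\sum_i(a_i-\chi(a_i))\otimes c_i$. We have
\begin{equation}\label{=homotopy}
[Q_{(0)},b_{i,(m)}]=a_{i,(m)}-\delta_{m,-1}\chi(a_i).
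\end{equation}
For $A=\cB_n$ and $a_i=\gamma_i$, this complex is the product of a Koszul complex
and a polynomial de Rham complex, and $H_\chi(\cB_n)=\C$.

Let $f\in\fg$ be nilpotent. Include it in an $\fsl_2$-triple with semisimple
element $2x_0$ and centralizer $\fg^\natural$. Let $\fg=\bigoplus\fg_j$ be the
grading by $\ad x_0$, and $\kappa_j(u,v)$ the trace of $\ad u\ad v$ on $\fg_j$.
Let $\cW^k(\fg,f)$ be the corresponding $W$-algebra.

\begin{thm}\label{thm:W}
\begin{enumerate}
\item[(i)] \textup{(\cite[\S4]{GJ}, see also \cite{AKM})} Let $\fa$ be the sum of
$\fg_{\geq1}$ and a Lagrangian subspace of $\fg_{1/2}$, and suppose that $\fa$ is
abelian. Let $\chi=(f|\cdot)$. Then $H_\chi(V^k(\fg))\cong\cW^k(\fg,f)$.
\item[(ii)] \textup{(\cite{KRW,KW})} $\cW^k(\fg,f)$ contains elements $J^u$,
linear in $u\in\fg^\natural$, with
$$\lb{J^u}{J^v}=J^{[u,v]}+\lambda k^\natural(u,v),\qquad
k^\natural=(k+\hv)(\cdot|\cdot)-\tfrac12\kappa_0-\tfrac12\kappa_{1/2}.$$
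For $k\neq-\hv$ it has a unique maximal ideal, and a conformal vector of central
charge
$$c=\frac{k\dim\fg}{k+\hv}-12k(x_0|x_0)-\sum_{j>0}(12j^2-12j+2)\dim\fg_j
-\tfrac12\dim\fg_{1/2}.$$
\item[(iii)] \textup{(\cite[Theorem 7.2]{AM}, \cite[\S3]{AKMPP})} If $\fg$ is
$\fsl_3$, $\fso_8$ or exceptional, and $k=-\hv/6-1$, then $\cW_k(\fg)=\C$.
\end{enumerate}
\end{thm}

For $f\in\Omin$, the form $k^\natural$ is the following multiple of
$(\cdot|\cdot)$ on the summands of $\fg^\natural$, see \cite{KW,AKMPP}:
\begin{equation}\label{=levels}
\begin{array}{lll}
\fg=\fsl_m,\ m\geq3:&\fg^\natural=\fsl_{m-2}\oplus\C,&k+1\text{ and }k+m/2;\\
\fg=\fso_m,\ m\geq7:&\fg^\natural=\fso_{m-4}\oplus\fsl_2,&k+2\text{ and }k+(m-4)/2;\\
\fg\text{ exceptional}:&\fg^\natural\text{ is simple},&k+\hv/6+1.
\end{array}
\end{equation}

\begin{thm}[{\cite{FF}, \cite[Theorem 6.3.1]{Fr}}]\label{thm:Wak}
Let $P\subset G$ be a parabolic subgroup with Levi subalgebra $\fm$, and let
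$\kappa_\fm$ be the Killing form of $\fm$. There is a homomorphism
$$V^k(\fg)\to\cB_{\dim G/P}\otimes V^\kappa(\fm),\qquad
\kappa=(k+\hv)(\cdot|\cdot)-\tfrac12\kappa_\fm,$$
whose terms involving the $\beta_i$ are given by the action of $\fg$ on the big
cell of $G/P$.
\end{thm}

\section{\'Etale extensions and the decomposition theorem}\label{sec:etale}

\subsection{\'Etale extensions of vertex algebras}\label{subsec:ext}

Let $S=\C[a_1,\dots,a_n]$ and let $R$ be an \'etale $S$-algebra. For an $S$-module
$M$ write $M_R:=R\otimes_SM$. On the $\C$-multilinear maps
$M_1\times\dots\times M_l\to M_0$ between $S$-modules, let $a_i^{(j)}$ denote the
action of $a_i$ through $M_j$. Such a map is \emph{polydifferential} if it is
killed by a power of the ideal generated by all $a_i^{(j)}-a_i^{(0)}$. Since $R$
is \'etale, a polydifferential map extends uniquely, by Taylor's formula, to a
polydifferential map between the modules $(M_j)_R$, see \cite[\S\S16--17]{EGA}.
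By uniqueness, the extension respects sums and compositions.

Let $A$ be a vertex algebra with mutually commuting elements $a_1,\dots,a_n$.
Assume that the operators $a_{i,(m)}$, $m\geq0$, are locally nilpotent. We view $A$
as an $S$-module through the operators $a_{i,(-1)}$. The next proposition is a
vertex analogue of the \'etale localization of $D$-algebras in \cite[\S1.1]{BB}.
For $A=\cB_n$ compare \cite{MSV}.

\begin{prop}\label{prop:ext}
$A_R$ has a vertex algebra structure, functorial in $A$, such that $A\to A_R$ is a
homomorphism. If $A$ is commutative then so is $A_R$.
\end{prop}

\begin{proof}
Call an $S$-submodule of $A$ \emph{small} if it is finitely generated and stable
under all $a_{i,(m)}$, $m\geq0$. On a small submodule these operators are
nilpotent, and almost all of them vanish. Every finitely generated submodule lies
in a small one.

For $a=a_i$ write $a(z)=a_+(z)+a_-(z)$, where $a_-(z)$ contains the negative powers
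of $z$. Then
\begin{align*}
Y(a_{(-1)}u,z)v&=a_+(z)Y(u,z)v+Y(u,z)a_-(z)v,\\
Y(u,z)a_{(-1)}v&=a_{(-1)}Y(u,z)v+Y(a_-(-z)u,z)v.
\end{align*}
Let $u,v$ range over small submodules $M,M'$. When these formulas are iterated,
only boundedly many factors $a_-$ can occur in a non-zero term, and they have poles
of bounded order. Starting from generators of $M$ and $M'$, we see that $Y(u,z)v$
has a pole of bounded order on $M\times M'$. Since $a_+(z)-a_{(-1)}$ is divisible
by $z$, we also see that applying $L$ of the differences $a_i^{(j)}-a_i^{(0)}$ to
$Y$ gives a series divisible by $z^{L-L_0}$, with $L_0$ independent of $L$.

Thus on $M\times M'$ each product $u_{(m)}v$ is polydifferential, and it vanishes
for $m\gg0$. In particular its values lie in a small submodule. Extending these
maps defines the products on $A_R$. On three small submodules, each instance of the
Borcherds identity is a finite relation between polydifferential maps. Hence it
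holds in $A_R$. The same applies to the vacuum axioms, to functoriality and to
commutativity.
\end{proof}

We identify $r\in R$ with $r\otimes\vac$. Let $x_1,\dots,x_n\in R$ be any \'etale
coordinates. We claim that
\begin{equation}\label{=Taylor}
Y(r,z)=\sum_\nu\frac{1}{\nu!}\,\frac{\partial^\nu r}{\partial x^\nu}\,
\bigl(Y(x,z)-x\bigr)^\nu,
\end{equation}
where $\partial^\nu r/\partial x^\nu$ and $x$ act by the $R$-module structure of
$A_R$. Indeed, take first $x=a$. On a given vector, each coefficient of the
right-hand side is a finite sum. Both sides are differential operators in $r$, and
they agree for $r\in S$, so they are equal. The general case follows by the chain
rule.

Let $C\subset A$ be the commutant of the $a_i$. By flatness, $C_R$ is their
commutant in $A_R$. Formula \eqref{=Taylor} immediately gives the following.

\begin{lem}\label{lem:C}
The operators $r_{(m)}$ with $r\in R$ and $m\geq0$ are locally nilpotent. The
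algebra $C_R$ is the commutant of $R$, and also the commutant of $x_1,\dots,x_n$.
On $C_R$, the operator $r_{(-1)}$ is the module action of $r$.
\end{lem}

\subsection{Conjugate fields}

Let now $Y\subset\C^n$ be a non-empty affine open subset with $H^3_{dR}(Y)=0$, with
coordinates $x_i$ and $\partial_i:=\partial/\partial x_i$. Let $F:Y\to\Spec S$ be
\'etale and $R=\C[Y]$. Assume that the $T^ma_i$ are algebraically independent, and
let $\cJ\subset A$ be the commutative subalgebra that they generate. Then
$$\cJ_R=R[x_{i,m}:1\leq i\leq n,\ m\geq1],\qquad x_{i,m}:=T^mx_i/m!\,.$$
Put $\Omega:=\bigoplus_lR\,Tx_l\subset\cJ_R$.

Let $\fq$ be a Lie algebra acting on $S$, and hence on $R$, by derivations. Suppose
that $\fq$ is a subspace of $A$, with
$$\lb\xi\eta\in[\xi,\eta]+\C\lambda,\qquad\lb\xi{a_i}=\xi(a_i)\qquad
\text{for }\xi,\eta\in\fq.$$
We map $R\otimes\fq$ to $A_R$ by $r\otimes\xi\mapsto r_{(-1)}\xi$. The following
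lemma uses the obstruction $3$-form of \cite{GMS}.

\begin{lem}\label{lem:Darboux}
Suppose that $\xi_1,\dots,\xi_n\in R\otimes\fq$ act on $R$ as
$\partial_1,\dots,\partial_n$, and that
\begin{equation}\label{=flat}
\partial_i\xi_j-\partial_j\xi_i+[\xi_i,\xi_j]=0,
\end{equation}
where the bracket is $R$-bilinear. Then there exist $p_i\in\xi_i+\Omega$ with
\begin{equation}\label{=bg}
\lb{p_i}r=\partial_ir\quad(r\in R),\qquad\lb{p_i}{p_j}=0.
\end{equation}
Moreover, $A_R=\C[p_{i,(m)}:m<0]\otimes C_R$.
\end{lem}

\begin{proof}
We have $\lb\xi r=\xi(r)$ for $r\in S$, and thus for $r\in R$. The Wick formula
gives $\lb{r\xi}s=r\xi(s)$, and quasi-associativity gives
$s(r\xi)-(sr)\xi\in\Omega$. Applying the Wick formula again we obtain
$$\lb{r\xi}{s\eta}\equiv(r\xi(s))\eta-(s\eta(r))\xi+(rs)[\xi,\eta]
\pmod{\Omega+\lambda R}.$$
Hence any $p_i\in\xi_i+\Omega$ satisfy the first equation in \eqref{=bg}, and for
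$\omega=\sum_lb_lTx_l\in\Omega$,
\begin{equation}\label{=pomega}
\lb{p_i}\omega=\sum_l(\partial_ib_l)Tx_l+\lambda b_i,\qquad
\lb\omega{p_i}=-\sum_l(\partial_ib_l)Tx_l+(\lambda+T)b_i.
\end{equation}
By \eqref{=flat} we can write $\lb{p_i}{p_j}=\lambda s_{ij}+\sum_lw_{ijl}Tx_l$ with
$s_{ij},w_{ijl}\in R$. Skew-symmetry gives $s_{ij}=s_{ji}$. By \eqref{=pomega},
adding $\sum_lb_{il}Tx_l$ to $p_i$ has the effect
$$s_{ij}\mapsto s_{ij}+b_{ij}+b_{ji},\qquad
w_{ijl}\mapsto w_{ijl}+\partial_ib_{jl}-\partial_jb_{il}+\partial_lb_{ij}.$$
Taking $b=-s/2$ we may assume $s=0$. Then the Jacobi identity for $p_i,p_j,p_l$
reads
$$\lambda w_{jli}-\mu w_{ilj}+\sum_m(\partial_iw_{jlm}-\partial_jw_{ilm})Tx_m
=(\lambda+\mu+T)w_{ijl}-\sum_m(\partial_lw_{ijm})Tx_m.$$
This says that $w$ is alternating and defines a closed $3$-form on $Y$. As
$H^3_{dR}(Y)=0$, a further change with alternating $b$ makes $w=0$ and keeps $s=0$.

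The last assertion follows from Lemmas \ref{lem:SvN} and \ref{lem:C}, since
$[p_{i,(m)},x_{j,(l)}]=\delta_{ij}\delta_{m+l,-1}$.
\end{proof}

Let $\cD_Y:=\C[p_{i,(m)}:m<0]\otimes\cJ_R\subset A_R$. This is the subalgebra
generated by $R$ and the $p_i$. The action of their modes on it is determined by
\eqref{=bg}. Hence the vertex algebra $\cD_Y$, together with its subspace $R$,
depends only on $Y$. For $Y=\C^n$ it is $\cB_n$.

In particular, the lemma applies to $A=\cB_n$ with $a_j=\gamma_j$,
$\fq=\bigoplus\C\beta_j$ and $\xi_i=\sum_j\partial_iF_j\otimes\beta_j$. Here
$C=\cJ$, so we get an isomorphism that is the identity on $R$:
\begin{equation}\label{=DY}
\cD_Y\cong(\cB_n)_R.
\end{equation}

\subsection{The decomposition theorem}

Let $P\subset G$ be a parabolic subgroup, and $\fa$ an $n$-dimensional abelian ideal
of $\fp$ contained in its nilradical. Note that $(\fp|\fa)=0$. Let $\chi\in\fa^*$.

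\begin{defn}
A \emph{chart} for $(P,\fa,\chi)$ consists of a non-empty affine open subset
$Y\subset\C^n$ with $H^3_{dR}(Y)=0$ and a morphism $\sigma:Y\to P$, such that the
map $F:Y\to\fa^*$ given by $F(y)=\sigma(y)\chi$ is \'etale.
\end{defn}

Let $V:=V^k(\fg)$ and $S:=\C[\fa^*]$, and let $C\subset V$ be the commutant of
$\fa$. The non-negative modes of $\fa$ are locally nilpotent on $V$. By the PBW
theorem $V$ is free over $S$. Thus a chart, with $R=\C[Y]$, defines an embedding
$V\hookrightarrow V_R$.

\begin{thm}\label{thm:dec}
For every chart there is an isomorphism of vertex algebras
$$V_R\cong\cD_Y\otimes H_\chi(V).$$
It is the identity on $\cJ_R$, and maps $C_R$ onto $\cJ_R\otimes H_\chi(V)$.
\end{thm}

\begin{proof}
\emph{Step 1: the subalgebra $\cD_Y$.} Put
$\xi_i:=-(\partial_i\sigma)\sigma^{-1}\in R\otimes\fp$. For $a\in\fa$ we have
$\langle F,[\xi_i,a]\rangle=\partial_i\langle F,a\rangle$, so $\xi_i$ acts on $R$ as
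$\partial_i$. Equation \eqref{=flat} is the Maurer--Cartan equation. Thus Lemma
\ref{lem:Darboux} applies with $\fq=\fp$, and gives $p_i\in\cD_Y\subset V_R$. Let
$W$ be the commutant of $\cD_Y$. It is the joint kernel on $C_R$ of the operators
$p_{i,(m)}$, $m\geq0$.

\emph{Step 2: $V_R=\cD_Y\otimes W$.} By the last assertion of Lemma
\ref{lem:Darboux}, it suffices to show that the multiplication map
$\cJ_R\otimes W\to C_R$ is bijective.

Put $x_i(t):=\sum_{m\geq0}x_{i,m}t^m$, so that $r(x(t))=e^{tT}r$ for $r\in R$. By
Lemma \ref{lem:C}, $C_R=\cJ_R\otimes_{\cJ}C$. Hence the multiplication map
$\pi:\cJ_R\otimes C\to C_R$ identifies $C_R$ with the coinvariants of $\fa((t))$ in
$\cJ_R\otimes C$ with respect to the $\cJ_R$-valued character
$$\psi_F(a):=\Res_t\langle F(x(t)),a(t)\rangle.$$
Let $\overline C$ denote the coinvariants of $\fa((t))$ in $C$ with respect to
$\psi_\chi(a):=\Res_t\langle\chi,a(t)\rangle$.

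The action of $\fg[[t]]$ on $V$ integrates to an action of $G[[t]]$. The subgroup
$P[[t]]$ preserves $C$, because $\fa$ is an ideal in $\fp$. So
$g:=\sigma(x(t))\in P(\cJ_R[[t]])$ acts $\cJ_R$-linearly on $\cJ_R\otimes C$. Since
$(\fp|\fa)=0$, conjugation by $g$ takes the operator $a\in\fa((t))$ to $\Ad(g)a$,
with no central term. Also, $\psi_F(\Ad(g)a)=\psi_\chi(a)$. Therefore $\pi\circ g$
induces an isomorphism of $\cJ_R$-modules
\begin{equation}\label{=triv}
\cJ_R\otimes\overline C\cong C_R.
\end{equation}

Let $m\geq0$. For $r\in R$, $\eta\in\fp$ and $v\in C$ we have
$(r\eta)_{(m)}v=\sum_{l\geq0}r_{(-1-l)}\eta_{(m+l)}v$, and $\omega_{(m)}v=0$ for
$\omega\in\Omega$. By \eqref{=bg}, the commutator of $p_{i,(m)}$ with multiplication
by $u\in\cJ_R$ on $C_R$ is multiplication by $\partial u/\partial x_{i,m}$. Hence
$$p_{i,(m)}\circ\pi
=\pi\circ\Bigl(\frac{\partial}{\partial x_{i,m}}+t^m\xi_i(x(t))\Bigr)
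=\pi\circ g\circ\frac{\partial}{\partial x_{i,m}}\circ g^{-1}.$$
Thus \eqref{=triv} identifies $p_{i,(m)}$ with $\partial/\partial x_{i,m}\otimes1$,
and $W$ with $1\otimes\overline C$, as required.

\emph{Step 3: $W\cong H_\chi(V)$.} Fix $y_0\in Y$. Replacing $\chi$ by $F(y_0)$ and
$\sigma$ by $\sigma\sigma(y_0)^{-1}$ changes neither $F$ nor the isomorphism class
of $H_\chi(V)$. So we may assume that $F(y_0)=\chi$. Let $E$ be the algebra of
functions on the finite reduced scheme $F^{-1}(\chi)$.

Let $A$ be $V$ or $\cB_n$. The differential $Q_{(0)}$ is $S$-linear, and by
\eqref{=homotopy}, $S$ acts on $H_\chi(A)$ through $\chi$. As $R$ is flat over $S$,
we get $H_\chi(A_R)=E\otimes H_\chi(A)$. By \eqref{=homotopy} and \eqref{=Taylor},
the module action of $r\in R$ on this space coincides with $r_{(-1)}$. In
particular, \eqref{=DY} gives $H_\chi(\cD_Y)=E$. Since $\fa\subset\cD_Y$, Step 2
yields an $E$-linear isomorphism
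$$E\otimes H_\chi(V)=H_\chi(V_R)\cong H_\chi(\cD_Y)\otimes W=E\otimes W.$$
Evaluating at $y_0$, we conclude that the homomorphism of vertex algebras
$H_\chi(V)\to H_\chi(V_R)\to W$ is bijective.
\end{proof}

\section{Proof of Theorems \ref{thm:inverse} and \ref{thm:Deligne}}\label{sec:PfEmb}

In this section $\fg$ is not isomorphic to $\fsp_{2m}$, $m\geq1$. Then there is a
long root $\theta'$ with $(\theta|\theta')=1$. Choose $e\in\fg_\theta$ and
$f\in\fg_{-\theta}$ with $(e|f)=1$. The space $\fg_{1/2}$ attached to $f$ has
dimension $2\hv-4$, and its roots are those with $(\alpha|\theta)=1$.

Let $\fg=\bigoplus\fg[j]$ be the grading in which a root $\alpha$ has degree
$(\alpha|\theta+\theta')$. We have $(\alpha|\theta)\leq1$ for $\alpha\neq\theta$,
and similarly for $\theta'$. Hence $\fg[j]=0$ for $j>3$, we have
$\fg[3]=\fg_\theta\oplus\fg_{\theta'}$, and the roots of $\fg[2]$ are those with
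$(\alpha|\theta)=(\alpha|\theta')=1$. Put
\begin{equation}\label{=min}
\fp:=\bigoplus_{j\geq0}\fg[j],\qquad\fa:=\fg[2]\oplus\fg[3],\qquad
\chi:=(f|\cdot)\in\fa^*.
\end{equation}
Then $\fa$ is an abelian ideal of $\fp$. It is the subalgebra that acts by
multiplication operators in the Kazhdan--Savin model of the minimal representation
\cite{KS}.

The involution $\alpha\mapsto\theta-\alpha$ on the roots of $\fg_{1/2}$ replaces
$(\alpha|\theta')$ by $1-(\alpha|\theta')$. So $\fg[2]\oplus\fg_{\theta'}$, which
corresponds to $(\alpha|\theta')\geq1$, is Lagrangian in $\fg_{1/2}$. By Theorem
\ref{thm:W}(i),
$$n=\dim\fa=\hv-1,\qquad H_\chi(V)\cong\cW^k(\fg).$$
Let $X\subset\fa^*$ be the set of functionals that do not vanish identically on
$\fg[3]$. Its complement is a linear subspace of codimension two.

\begin{lem}\label{lem:lift}
Every morphism $F$ from an affine variety $Y$ to $X$ has the form $\sigma\chi$ for
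a morphism $\sigma:Y\to P$. In particular, $X=P\chi$.
\end{lem}

\begin{proof}
The root $\theta-\theta'$ defines a homomorphism $\mathrm{SL}_2\to P$, for which
$\fg[3]^*$ is the standard representation. The two coordinates of $F|_{\fg[3]}$
generate the unit ideal of $\C[Y]$, so they form a column of a matrix in
$\mathrm{SL}_2(\C[Y])$. Hence we may assume that $F$ agrees with $\chi$ on $\fg[3]$.

Let $\mathfrak u\subset\fg[1]$ be the sum of the $\fg_{\theta-\alpha}$ over the
roots $\alpha$ of $\fg[2]$. The pairing $\chi([u,a])$ between $\mathfrak u$ and
$\fg[2]$ is perfect, and $(\ad u)^2\fa=0$. Thus $u\mapsto\exp(u)\chi$ is an
isomorphism from $\mathfrak u$ onto the set of functionals that agree with $\chi$
on $\fg[3]$.
\end{proof}

\begin{prop}[Appendix \ref{app:Keller}]\label{prop:Keller}
For every $n\geq3$ there is an \'etale polynomial map $\C^n\to\C^n$ whose image is
disjoint from a linear subspace of codimension two.
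\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Since $\fg\neq\fsl_3$, we have $n\geq3$. By Proposition \ref{prop:Keller} there is
an \'etale map $\C^n\to X$. By Lemma \ref{lem:lift} it comes from a chart with
$Y=\C^n$. Theorem \ref{thm:dec} gives
$$V\hookrightarrow V_R\cong\cB_n\otimes\cW^k(\fg).$$

Now let $k\notin\Z_{\geq0}\cup\{-\hv\}$. We claim that $S\to L_k(\fg)$ is injective.
Otherwise its kernel is a non-zero $P$-stable ideal, whose zero set is disjoint from
the open orbit $X$. Such an ideal contains a power $e^j$. This is impossible, since
$$f_{(1)}^je_{(-1)}^j\vac=j!\,k(k-1)\cdots(k-j+1)\vac\neq0.$$
By flatness $L_k(\fg)_R$ contains $R$. So the kernel of $V_R\to L_k(\fg)_R$ is a
proper ideal of $\cB_n\otimes\cW^k(\fg)$. By Lemma \ref{lem:SvN} it has the form
$\cB_n\otimes I$ for a proper ideal $I$, and thus maps to zero in
$\cB_n\otimes\cW_k(\fg)$. We obtain a homomorphism
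$L_k(\fg)\to\cB_n\otimes\cW_k(\fg)$, which is injective because $L_k(\fg)$ is simple.
\end{proof}

Theorem \ref{thm:Deligne} follows from Theorems \ref{thm:inverse} and
\ref{thm:W}(iii).

\section{The Li filtration and the proof of Theorem \ref{thm:anomaly}}\label{sec:anom}

Let $\cF:=\cF_{N,r}$. Let $\cF^p$ be the span of the normally ordered monomials in
the generators and their derivatives that contain at least $p$ derivatives in total.
Thus $\cF^p=\cF$ for $p\leq0$, and $\bigcap_p\cF^p=0$. This is the Li filtration, and
we recall its properties from \cite{Li,Ar}. We have
\begin{equation}\label{=Li}
(\cF^p)_{(-1)}\cF^q\subset\cF^{p+q},\qquad
(\cF^p)_{(m)}\cF^q\subset\cF^{p+q-m}\quad\text{for }m\geq0.
\end{equation}
The ring $\gr\cF$ is the ring of differential polynomials in the generators, and in
particular it is a domain. We write $\bar u$ for the class of $u$ in
$\gr^0\cF=\C[\C^{2N}\times\C^r]$. The product $u_{(0)}v$ induces on $\gr^0\cF$ the
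standard Poisson bracket in the first $2N$ variables. For $m\geq0$, the operator
$u_{(m)}$ induces a derivation $\bar u_{(m)}$ of $\gr\cF$ of degree $-m$, with
\begin{equation}\label{=jet}
\bar u_{(m)}(T^l\bar v)=l(l-1)\cdots(l-m+1)\,T^{l-m}\{\bar u,\bar v\}.
\end{equation}
The right-hand side is zero for $l<m$.

A realization $\phi$ gives a Lie algebra homomorphism $\fg\to\gr^0\cF$, and thus the
Poisson map $\mu:\C^{2N}\times\C^r\to\fg^*$ of the introduction. The image of
$V=V^k(\fg)$ in $\gr^0\cF$ is $\C[Z(\phi)]$.

\begin{lem}\label{lem:moment}
The variety $Z(\phi)$ is irreducible, $G$-stable and different from $\{0\}$. Every
orbit that meets the image of $\mu$ has dimension at most $2N$.
\end{lem}

\begin{proof}
If $\phi(\fg)\subset\cF^p$ then $\phi(\fg)=\phi([\fg,\fg])\subset\cF^{2p}$. So
$\mu=0$ would imply $\phi(\fg)=0$. The kernel of a Poisson homomorphism from
$\C[\fg^*]$ is $G$-stable. Hence $Z(\phi)$ is $G$-stable, and so is the closure of
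$\mu(\C^{2N}\times\{y\})$ for each $y\in\C^r$.
\end{proof}

For the data \eqref{=min}, the restriction map $Z(\phi)\to\fa^*$ is dominant.
Indeed, the function $e$ does not vanish identically on a non-zero orbit, so the
image is a $P$-stable set that meets $X$.

\subsection{Proof of Theorem \ref{thm:anomaly}}

For the embeddings of Theorem \ref{thm:Deligne} we have
$Z(\phi)=\overline{\Omin}$, by Lemma \ref{lem:moment} and Theorem \ref{thm:orb}.

Conversely, let $Z(\phi)=\overline{\Omin}$. By \eqref{=levels} it is enough to show
that $k^\natural=0$. We use the data \eqref{=min} and the open set
$Y=\{e\neq0\}\subset X$. Since $Y\cong\C^\times\times\C^{n-1}$, Lemma \ref{lem:lift}
makes it a chart, with $R=S[e^{-1}]$. By Theorem \ref{thm:dec},
$C[e^{-1}]\cong\cJ_R\otimes\cW^k(\fg)$. Choose $K$ such that the elements
$I^u:=e^K\otimes J^u$ lie in $C$ for all $u\in\fg^\natural$. Then
\begin{equation}\label{=II}
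\lb{I^u}{I^v}=e^KI^{[u,v]}+k^\natural(u,v)\,e^K(\lambda+T)e^K.
\end{equation}

A basis of $\fa$ gives $n$ algebraically independent, Poisson commuting functions
on the symplectic variety $\Omin$ of dimension $2n$. Hence any two functions that
Poisson commute with $\fa$ also Poisson commute with each other. This applies to the
classes of the $\phi(I^u)$ in $\gr^0\cF$. Since $\overline{\phi(e)}\neq0$, equation
\eqref{=II} at $\lambda=0$ gives $\phi(I^{[u,v]})\in\cF^1$. As $\fg^\natural$ is
semisimple, $\phi(I^u)\in\cF^1$ for all $u$.

Let $v\in\fg^\natural$ be a root vector, and choose $u$ in the Cartan subalgebra
with $[u,v]=v$. Then $k^\natural(u,v)=0$, so $(I^u)_{(0)}I^v=e^KI^v$. If
$\phi(I^v)\in\cF^p$, then $\phi(e^K)\phi(I^v)\in\cF^{p+1}$ by \eqref{=Li}, and thus
$\phi(I^v)\in\cF^{p+1}$ because $\gr\cF$ is a domain. Therefore $\phi(I^v)=0$. The
coefficient of $\lambda$ in \eqref{=II} now shows that every root vector lies in the
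kernel of the invariant form $k^\natural$. Hence $k^\natural=0$. \qed

\subsection{Realizations without free bosons}

We will need the following vertex analogue of Schur's theorem that the centralizer
of a non-constant ordinary differential operator is commutative.

\begin{lem}\label{lem:Schur}
Let $a_1,\dots,a_N\in\cB_N$ be mutually commuting elements such that
$\bar a_1,\dots,\bar a_N$ are algebraically independent. Then their commutant $M$ in
$\cB_N$ is commutative.
\end{lem}

\begin{proof}
Put $M^p:=M\cap\cF^p$. We first show that the domain $\gr M\subset\gr\cF$ is
algebraic over the subring generated by the $T^m\bar a_i$.

Let $K_l$ be the field generated by the derivatives of order at most $l$ of the
$\bar\beta_j$ and $\bar\gamma_j$. It has transcendence degree $2N(l+1)$. By
\eqref{=jet}, the $N(l+1)$ derivations $\bar a_{i,(m)}$ with $m\leq l$ preserve
$K_l$. Their matrix is block triangular, and each diagonal block is the matrix of
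the Hamiltonian vector fields of the $\bar a_i$, which has rank $N$. So they are
linearly independent over $K_l$, and their field of constants has transcendence
degree at most $N(l+1)$. This field contains $K_l\cap\gr M$. It also contains the
$N(l+1)$ elements $T^m\bar a_i$ with $m\leq l$, which are algebraically independent
since their Jacobian matrix is block triangular of full rank. This proves the claim.

Suppose that some $v\in M$ is not central in $M$. By \eqref{=Li}, and since the
filtration is separated, there is a largest integer $d\geq0$ such that
$v_{(m)}M^p\subset M^{p+d-m}$ for all $p,m\geq0$. By maximality, for some $m$ the
induced operator $D$ of degree $d-m$ on $\gr M$ is non-zero. For $u\in M^p$ and
$w\in M^q$ we have
$$v_{(m)}(uw)=(v_{(m)}u)w+u(v_{(m)}w)+\sum_{j<m}\binom mj(v_{(j)}u)_{(m-1-j)}w.$$
By \eqref{=Li} the last sum lies in $M^{p+q+d-m+1}$. Thus $D$ is a derivation of
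$\gr M$. It kills every $T^l\bar a_i$, because $v$ commutes with $T^la_i$. By the
claim $D=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:comm}
Let $f,\fa,\chi$ be as in Theorem \ref{thm:W}(i), and suppose that $(P,\fa,\chi)$
has a chart for some $P$. Let $\phi$ be a realization of level $k$ in $\cB_N$, where
$N=\dim\fa$, such that $Z(\phi)\to\fa^*$ is dominant. Then $k^\natural=0$. If
$k\neq-\hv$ then also $c=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Schur}, $\phi(C)$ is commutative. By Proposition \ref{prop:ext},
so is $\phi(C)_R$. It is non-zero, because $S\to\phi(C)$ is injective and $R$ is
flat. Theorem \ref{thm:dec} thus gives a homomorphism
$\cW^k(\fg,f)\to C_R\to\phi(C)_R$ to a non-zero commutative vertex algebra. It
remains to note that $(J^u)_{(1)}J^v=k^\natural(u,v)\vac$, and that the conformal
vector $L$ satisfies $L_{(3)}L=\frac c2\vac$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:ss}}\label{sec:PfMain}

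\subsection{Upper bounds}

The quadratic elements of $\cB_m$ realize $\fsp_{2m}$, see \cite{FeFr}. Theorem
\ref{thm:Deligne} covers the exceptional algebras, $\fso_8$, and by restriction
$\fso_7$.

Apply Theorem \ref{thm:Wak} to $\fsl_m$ with $G/P$ a projective space and $k=-1$,
and to $\fso_m$ with $G/P$ a quadric and $k=-2$. In both cases $\kappa$ vanishes on
$[\fm,\fm]$ and is non-zero on the one-dimensional centre of $\fm$. So
$V^\kappa(\fm)$ maps onto $\cH_1$, and we get $N_1(\fsl_m)\leq m-1$ and
$N_1(\fso_m)\leq m-2$. Finally, $h_1\mapsto\sqrt{-1}\,\beta_1\gamma_1$ embeds
$\cH_1$ in $\cB_1$. Hence $N_r\leq N_1\leq N_0\leq N_1+1$ for $r\geq1$.

\subsection{Lower bounds for all $r$}\label{subsec:lower}

Let $d(\fg)$ be the entry in the row $r\geq1$ of the table, and let $\phi$ be a
realization. We claim that the general orbit in $Z(\phi)$ has dimension at least
$2d(\fg)$. If $d(\fg)=\hv-1$, this follows from Lemma \ref{lem:moment} and Theorem
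\ref{thm:orb}. Otherwise $\fg=\fso_m$ with $m=7$ or $m\geq9$, and $d(\fg)=\hv$. Then
$Z(\phi)\not\subset\overline{\Omin}$ by Theorem \ref{thm:anomaly}, and we apply
Theorem \ref{thm:orb} again. By Lemma \ref{lem:moment}, the claim gives
$N_r(\fg)\geq d(\fg)$ for all $r\geq0$.

\subsection{The case $\fsl_m$, $m\geq4$, $r=0$}

Suppose that there is a realization in $\cB_{m-1}$. Proposition \ref{prop:comm}
applies to the data \eqref{=min}, with the chart $\{e\neq0\}$. By \eqref{=levels} it
gives $k+1=k+m/2=0$, which is impossible.

\subsection{The case $\fso_m$, $m\geq9$, $r=0$}

Let $G=\mathrm{SO}_m$, let $P$ be the stabilizer of an isotropic line $\C v$, and
let $\fa$ be the nilradical of $\fp$. Identify $\fg^*$ with $\fg$, and $\fa^*$ with
the quadratic space $v^\perp/\C v$, so that the restriction map is $x\mapsto xv$. The
Levi subgroup $\C^\times\times\mathrm{SO}_{m-2}$ acts transitively on the
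non-isotropic vectors. Let $\chi=u_++u_-$ for a hyperbolic pair $u_\pm\in\fa^*$. The
corresponding nilpotent element $f$ has Jordan type $(3,1^{m-3})$, and
$$\fg_{1/2}=0,\qquad\fg_{\geq1}=\fg_1=\fa,\qquad\fg^\natural=\fso_{m-3},\qquad
(x_0|x_0)=1.$$
By Theorem \ref{thm:W}(ii),
\begin{equation}\label{=short}
k^\natural=(k+2)(\cdot|\cdot),\qquad c=\frac{km(m-1)}{2(k+m-2)}-12k-2(m-2).
\end{equation}

Let $Y$ be the subgroup of the Levi subgroup generated by $\C^\times$, the torus of
the plane $\langle u_+,u_-\rangle$, and the unipotent radical of the stabilizer of
$\C u_+$. As a variety, $Y\cong(\C^\times)^2\times\C^{m-4}$. The tangent space to
$Y\chi$ contains $u_++u_-$, $u_+-u_-$ and $\langle u_+,u_-\rangle^\perp$. Hence the
orbit map is \'etale, and $Y$ is a chart.

Suppose that $\phi$ is a realization in $\cB_{m-2}$. Then $\dim Z(\phi)\leq2m-4$. By
\S\ref{subsec:lower} there exists $x\in Z(\phi)\setminus\overline{\Omin}$. If $x^2$
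is a non-zero scalar, then the orbit of $x$ has dimension $m(m-2)/4$. If $x^2=0$,
then $x$ has rank at least $4$, and its orbit has dimension at least $4m-20$. Both
numbers exceed $2m-4$, so $x^2$ is not a scalar. Thus the quadratic form
$w\mapsto(xw,xw)$ does not vanish identically on the isotropic cone. After
conjugating $x$ we may assume that $xv$ is non-isotropic. Therefore
$Z(\phi)\to\fa^*$ is dominant.

Now Proposition \ref{prop:comm} and \eqref{=short} give $k=-2$ and
$$0=c=-\frac{(m-7)(3m-16)}{m-4}.$$
This contradicts $m\geq9$, and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:ss}}

If $N\geq\sum N_1(\fg_i)$, take the tensor product of minimal realizations.
Conversely, commuting realizations $\phi_i$ define a Poisson map
$\mu=(\mu_1,\dots,\mu_s)$ from $\C^{2N}\times\C^r$ to $\bigoplus\fg_i^*$. As in Lemma
\ref{lem:moment}, the orbit of any $\mu(y)$ has dimension at most $2N$. This orbit is
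the product of the orbits of the $\mu_i(y)$. By \S\ref{subsec:lower}, for general $y$
these have dimensions at least $2N_1(\fg_i)$. \qed

\appendix
\section{Proof of Proposition \ref{prop:Keller}}\label{app:Keller}

Taking products with an identity map, we may assume $n=3$. We start from Alp\"oge's
map $\Psi=(A,B,C):\C^3\to\C^3$, given by
\begin{align*}
A&=(1+xy)^3z+y^2(1+xy)(4+3xy),\\
B&=y+3x(1+xy)^2z+3xy^2(4+3xy),\\
C&=2x-3x^2y-x^3z.
\end{align*}
This map and the description of its fibres by a cubic equation are known, see
\cite{Al} and \cite[\S3.4]{Gao}. We verify what we need in the next lemma.

\begin{lem}\label{lem:Psi}
The map $\Psi$ is \'etale, and its image is disjoint from the curve
$\Gamma:=\{3BC=4,\ 12A=B^2\}$.
\end{lem}

\begin{proof}
For $x\neq0$ put $t:=y+1/x$. Expanding, one finds
$$A=t^2+t/x-Ct^3,\qquad B=4t+2/x-3Ct^2.$$
The map $(x,y,z)\mapsto(t,1/x,C)$ has Jacobian $-x$, and $(t,1/x,C)\mapsto(A,B,C)$ has
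Jacobian $2/x$. So $\Psi$ has Jacobian $-2$. The same formulas show that the
polynomial $q(\tau):=C\tau^3-2\tau^2+B\tau-2A$ satisfies
\begin{equation}\label{=cubic}
q(t)=0,\qquad q'(t)=2/x\neq0.
\end{equation}
On $\Gamma$ we have $q(\tau)=C(\tau-\frac2{3C})^3$, which has no simple root. So no
point with $x\neq0$ maps to $\Gamma$. For $x=0$ we have
$\Psi=(z+4y^2,y,0)\notin\Gamma$.
\end{proof}

\begin{lem}\label{lem:line}
The preimage under $\Psi$ of the line $\ell:=\{A=1-C,\ B=4-3C\}$ is contained in the
curve
$$\Gamma':=\Bigl\{\Bigl(\frac{s(s-1)}3,\ 1+\frac3s,\
-\frac{9(s^2+4s+2)}{s^4}\Bigr):s\in\C^\times\Bigr\}.$$
\end{lem}

\begin{proof}
Let $\Psi(x,y,z)\in\ell$. If $x=0$, then $C=0$, $y=4$ and $z=-63$. This is the point
of $\Gamma'$ with $s=1$.

Let $x\neq0$. On $\ell$ we have $q(\tau)=(\tau-1)^2(C\tau+2C-2)$. By \eqref{=cubic},
$t\neq1$, $C(t+2)=2$ and $2/x=C(t-1)^2$. Put $s:=(t+2)/(t-1)$, so that $s\neq0,1$.
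Then
$$x=\frac{s(s-1)}3,\qquad y=t-\frac1x=1+\frac3s,\qquad C=\frac{2x}{s^2}.$$
The formula for $C$ now gives
$x^2z=2-3xy-2/s^2=-(s-1)^2(s^2+4s+2)/s^2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Keller}]
Put $w:=3B/4$ and $u:=A-B^2/12+C(C-1)/3$, and define
$$\Phi(A,B,C):=\bigl(u,\ 1+3w,\ C-1-3uw-9w^2(1+4w+2w^2)\bigr).$$
This is a polynomial automorphism of $\C^3$, since $u$, $w$, $C$ and $A$ can be
recovered in turn as polynomials in its components. At the point of $\Gamma$ with
$C=s$ we have $w=1/s$ and $u=s(s-1)/3$. Hence $\Phi(\Gamma)=\Gamma'$.

By Lemma \ref{lem:Psi}, the image of $\Phi\circ\Psi$ is disjoint from $\Gamma'$. By
Lemma \ref{lem:line}, the image of the \'etale map $\Psi\circ\Phi\circ\Psi$ is then
disjoint from $\ell$. It remains to translate $\ell$ to a line through the origin.
\end{proof}

\end{document}
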